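\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Hh}{\mathfrak h}
\newcommand{\sol}{\mathfrak s}
\newcommand{\Nc}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Nonlinear Reshetnyak formula]{A nonlinear Reshetnyak formula for the non-abelian ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

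\begin{abstract}
We prove a Reshetnyak (Plancherel) formula for the non-abelian ray transform. For a skew-Hermitian matrix field of arbitrary size on the plane, the squared $L^2$ norm equals an integral of logarithms of Toeplitz determinants of the data plus a non-negative soliton term. Connections can be included. Soliton-free fields are determined by their data, and in dimensions $n\ge3$ solitons are excluded by a condition on the data alone. The formula implies that the transform gains half a derivative on $L^2$ fields, with the same sharp constant as the linear transform. We also obtain this gain for non-smooth matrix-valued tensor fields of every rank.
\end{abstract}

\maketitle

\section{Introduction}

The ray transform $I$ assigns to a function or a symmetric tensor field on $\R^n$ its integrals over straight lines. By the Reshetnyak formula, $I$ maps $L^2(\R^n)$ isometrically into a Sobolev space of order $1/2$. This is the most precise answer to the stability question: there is no unknown constant and no a priori bound on the function.

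If the probing particles carry spin or polarization, the unknown field $\Phi$ is matrix-valued, and the line integral is replaced by an ordered exponential $S\Phi$. This \emph{non-abelian ray transform} is the model of polarimetric neutron tomography, and it also arises in inverse problems for gauge fields. It is nonlinear, and the constants in the known estimates for it depend on a priori bounds for derivatives of $\Phi$.

We show that the Reshetnyak formula has an exact counterpart for this transform. On the plane it reads
\begin{equation}\label{1.1}
\|\Phi\|^2_{L^2(\R^2)}=-\int\limits_0^{2\pi}\log\det\big(T_\theta^*T_\theta\big)\,d\theta+4\pi\,\sol(\Phi).
\end{equation}
Here $T_\theta$ is the Toeplitz operator whose symbol is the data on the parallel beam of direction $\theta$, and $\sol(\Phi)\ge0$ is the contribution of solitons. No smallness of $\Phi$ is assumed. The classical formula is the quadratic term of \eqref{1.1} at $\Phi=0$.

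\section{Summary of prior results}

All fields below take values in complex $N\times N$ matrices. For a matrix, $|\cdot|$ is the Frobenius norm, which is used in all $L^2$ norms, and $\|\cdot\|$ is the operator norm. The identity is denoted by $\one$.

\subsection{Reshetnyak formulas for the ray transform}
Oriented lines $s\mapsto x+s\xi$ correspond to points of $T\Sb^{n-1}=\{(x,\xi)\mid|\xi|=1,\ \la x,\xi\ra=0\}$. For a function $a(x,\xi)$ on $\R^n\times\Sb^{n-1}$ put
\[
Ia(x,\xi)=\int_{\R}a(x+s\xi,\xi)\,ds .
\]
Symmetric tensor fields of rank $m$ correspond to homogeneous polynomials of degree $m$ in $\xi$. With the unitary Fourier transform on $\xi^\perp$, set
\begin{equation}\label{2.1}
\|\varphi\|_H^2=\frac{\Gamma\big(\frac{n-1}{2}\big)}{4\pi^{(n+1)/2}}\int\limits_{\Sb^{n-1}}\int\limits_{\xi^\perp}|y|\,|\wh\varphi(y,\xi)|^2\,dy\,d\xi .
\end{equation}
This is the norm of $H^{1/2}_{1/2}(T\Sb^{n-1})$ in the notation of \cite{KS}. The Reshetnyak formula for functions is $\|I\Phi\|_H=\|\Phi\|_{L^2}$. Sharafutdinov \cite{Sh1,Sh3} extended it to tensor fields and to a scale of Sobolev norms. Krishnan and Sharafutdinov \cite{KS} obtained formulas of every integer order of regularity in $\xi$.

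We need the case $n=2$, $a=\Phi+\la A,\xi\ra=\Phi+A_1\xi^1+A_2\xi^2$. Here $\wh{Ia}(y,\xi)=(2\pi)^{1/2}(\wh\Phi(y)+\la\wh A(y),\xi\ra)$. Adding the contributions of the two unit vectors $\xi\perp y$, one gets
\begin{equation}\label{2.2}
\|Ia\|_H^2=\|\Phi\|^2_{L^2}+\|{}^s\!A\|^2_{L^2},
\end{equation}
where ${}^s\!A$ is the solenoidal part of $A$.

\subsection{The non-abelian ray transform}
Let $\Psi(x,\xi)$ solve
\[
\la\xi,\partial_x\ra\Psi+a\Psi=0,\qquad \lim_{s\to-\infty}\Psi(x+s\xi,\xi)=\one .
\]
The non-abelian ray transform of $a$ is
\[
Sa(x,\xi)=\lim_{s\to+\infty}\Psi(x+s\xi,\xi)=\one-Ia(x,\xi)+\dots .
\]
If $a$ is skew-Hermitian, then $\Psi$ and $Sa$ are unitary. We also put
\[
\ell(a)=\operatorname*{ess\,sup}_{(x,\xi)\in T\Sb^{n-1}}\int_{\R}\|a(x+s\xi,\xi)\|\,ds .
\]

Let $\Sigma^{k}$ be the space of smooth functions with $|\partial^\alpha f(x)|\le C_\alpha\la x\ra^{k-|\alpha|}$ for all $\alpha$, where $\la x\ra=(1+|x|^2)^{1/2}$. We call $a=\Phi+\la A,\xi\ra$ an \emph{admissible pair} if $\Phi$ and the $A_j$ are skew-Hermitian and belong to $\Sigma^{-\gamma}$ for some $\gamma>3/2$. If $A=0$ we speak of an \emph{admissible field} $\Phi$. Two pairs are \emph{gauge equivalent} if
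\begin{equation}\label{2.3}
a_2=g^{-1}\la\xi,\partial_x\ra g+g^{-1}a_1g
\end{equation}
for a smooth unitary $g(x)$ tending to $\one$ at infinity. Such pairs have the same transform.

The transform appeared in soliton theory \cite{MZ,W}; see \cite{DTU} for the associated scattering theory. Novikov \cite{N} proved uniqueness up to gauge for $n\ge3$, and for small pairs when $n=2$. He also observed that Ward's solitons give non-trivial pairs on $\R^2$ with $Sa\equiv\one$. For compactly supported pairs, uniqueness was proved by Eskin \cite{E} on the plane, and in \cite{PSU,PS} on simple surfaces.

Monard, Nickl and Paternain \cite{MNP} bounded $\|\Phi_1-\Phi_2\|_{L^2}$ by the $H^1$ norm of $S\Phi_1-S\Phi_2$, with a constant exponential in the $C^1$ norms of the fields. Their forward estimates act from $H^k$ to $H^k$, with constants depending on $C^k$ norms. Bohr \cite{B} proved H\"older stability for $n\ge3$ under a priori bounds.

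\subsection{Trace formulas}
Our method is that of trace formulas in one-dimensional scattering theory, where Jensen's formula is applied to a perturbation determinant \cite{ZF}. The passage to $L^2$ potentials by semicontinuity follows Deift and Killip \cite{DK}. The closest earlier argument known to us is due to Denisov \cite{De}. He applied this scheme to corner blocks of unitary evolutions and obtained Sobolev bounds for almost every value of a coupling constant. The role of outer functions in Theorem \ref{T5.3} is parallel to their role for the $SU(2)$ and $SU(2n)$ nonlinear Fourier transforms \cite{AMT,ABOT}. The complex spectral parameter of Section 4 is that of \cite{MZ,N}, and the determinant in \eqref{1.1} is the Szeg\H o--Widom constant \cite{Wi}.

Thus the following was known:
\begin{enumerate}
\item exact formulas for the linear ray transform of tensor fields;
\item uniqueness and conditional stability for the non-abelian transform;
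\item nonlinear Plancherel identities for other scattering transforms.
\end{enumerate}
We know of no earlier identity of this kind for the non-abelian ray transform.

Section 3 introduces the nonlinear substitute $\Nc$ for the norm \eqref{2.1}. In Section 4 we attach to a pair a holomorphic function in the unit disc and compute its modulus on the unit circle; this is the key step. The main result, Theorem \ref{T5.2}, is proved in Section 5, together with a uniqueness theorem and the $n$-dimensional formula. Section 6 treats non-smooth fields and tensor fields of arbitrary rank.

\section{The functional $\Nc$ on $T\Sb^{n-1}$}

Let $\Hh=L^2(\R;\C^N)$. Let $P_\pm$ be the orthogonal projections onto the subspaces $\Hh_\pm$ of functions with positive and negative frequencies. We write $\Sg_k$ for the Schatten classes and $\|\cdot\|_k$ for their norms. For a matrix function $g$ on $\R$ put
\[
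[g]^2=\frac1{4\pi^2}\iint\frac{|g(p)-g(p')|^2}{|p-p'|^2}\,dp\,dp' .
\]
If $g\in L^2$, then
\begin{equation}\label{3.1}
[g]^2=\frac1{2\pi}\int|q|\,|\wh g(q)|^2\,dq\le\frac1{2\pi}\|g\|_{L^2}\|g'\|_{L^2}.
\end{equation}
For bounded $g$, the commutator $C_g=P_+g-gP_+=P_+gP_--P_-gP_+$ has the kernel $\frac{i}{2\pi}\frac{g(p')-g(p)}{p-p'}$. Hence $\|C_g\|_2=[g]$.

If $g$ takes unitary values, then $\|C_g\|\le1$, and we define
\begin{equation}\label{3.2}
h(g)=\sum_{j=1}^\infty\frac1j\tr(C_g^*C_g)^j\in[0,\infty].
\end{equation}
Let $T=P_+gP_+$ be the Toeplitz operator on $\Hh_+$. By unitarity, $\one-T^*T=(P_-gP_+)^*(P_-gP_+)$ and $\one-TT^*=(P_+gP_-)(P_+gP_-)^*$. So, if $[g]<\infty$,
\begin{equation}\label{3.3}
h(g)=-\log\det(T^*T)-\log\det(TT^*).
\end{equation}
In this case $h(g)$ is finite exactly when $T$ is invertible.

\begin{lemma}\label{L3.1}
Let $g$ and $g_k$ take unitary values.

{\rm(1)} $h(g)\ge[g]^2$.

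{\rm(2)} If $g+g^*\ge2\delta\one$ with $0<\delta<1$, then $h(g)\le\kappa(\delta)[g]^2$, where $\kappa(\delta)=\frac{-2\log\delta}{1-\delta^2}$.

{\rm(3)} If $g_k\to g$ almost everywhere, then $h(g)\le\liminf h(g_k)$.
\end{lemma}

\begin{proof}
The first term of \eqref{3.2} is $[g]^2$, which gives (1). In case (2), $(g-\delta\one)^*(g-\delta\one)\le(1-\delta^2)\one$. Since $C_g=C_{g-\delta\one}$, we get $\|C_g\|^2\le1-\delta^2$, and we sum the series. In case (3), $(C_{g_k}^*C_{g_k})^j\to(C_g^*C_g)^j$ strongly. We expand the traces in an orthonormal basis and apply Fatou's lemma.
\end{proof}

A \emph{beam} is a triple $\omega=(\xi,\eta,x)$, where $\xi,\eta\in\R^n$ are orthonormal and $x$ is orthogonal to both. Let $d\mu$ be the product of the invariant probability measure in $(\xi,\eta)$ and the Lebesgue measure in $x$. For a function $\varphi$ on $T\Sb^{n-1}$ set $\varphi_\omega(p)=\varphi(x+p\eta,\xi)$. For $y\in\xi^\perp$, the mean of $|\la y,\eta\ra|$ over unit vectors $\eta\in\xi^\perp$ is $|y|\,\Gamma(\frac{n-1}2)/(\sqrt\pi\,\Gamma(\frac n2))$. Therefore \eqref{2.1} and \eqref{3.1} give
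\begin{equation}\label{3.4}
\|\varphi\|_H^2=\pi\int[\varphi_\omega]^2\,d\mu(\omega).
\end{equation}
We take \eqref{3.4} as the definition of the seminorm $\|\varphi\|_H$ for all measurable $\varphi$. It vanishes on constants.

\begin{definition}
For a measurable unitary-valued function $S$ on $T\Sb^{n-1}$, set
\[
\Nc(S)=\pi\int h(S_\omega)\,d\mu(\omega).
\]
\end{definition}

By Lemma \ref{L3.1}, $\Nc(S)\ge\|S\|_H^2$. For $n=2$ we write $\varphi_\theta$ for the restriction to the beam with
\begin{equation}\label{3.5}
\xi=(\cos\theta,\sin\theta),\qquad\eta=(-\sin\theta,\cos\theta).
\end{equation}
The reflection $p\mapsto-p$ interchanges $P_+$ and $P_-$ and preserves $h$. Hence, on the plane,
\begin{equation}\label{3.6}
\|\varphi\|_H^2=\frac12\int_0^{2\pi}[\varphi_\theta]^2\,d\theta,\qquad\Nc(S)=\frac12\int_0^{2\pi}h(S_\theta)\,d\theta .
\end{equation}

\section{The determinant of a pair}

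In this section $n=2$, $a$ is an admissible pair, and $S=Sa$. Fix $\gamma\in(3/2,2)$ so that the coefficients $f=(\Phi,A_1,A_2)$ lie in $\Sigma^{-\gamma'}$ for some $\gamma'>\gamma$. Then $a$ is a limit of smooth compactly supported pairs in the norm
\[
|a|_\gamma=\sup\big(\la x\ra^\gamma|f|+\la x\ra^{\gamma+1}|\nabla f|\big).
\]

We use the regularized determinants $\det_k(\one+K)$ for $K\in\Sg_k$, $k=2,3$; see \cite[Chapter 9]{Si}. They are entire functions of $K$, Lipschitz on bounded sets, and they vanish exactly when $\one+K$ is not invertible. They depend only on the non-zero eigenvalues of $K$, and equal $1$ if there are none. In particular, $\det_k(\one+XY)=\det_k(\one+YX)$ for $X\in\Sg_k$ and bounded $Y$. The operator $\det_k(\one+K)\,(\one+K)^{-1}$ also extends to an entire function of $K$.

Put $z=x_1+ix_2$, $A_z=(A_1-iA_2)/2$, $A_{\bar z}=(A_1+iA_2)/2$, and
\[
L_\lambda=\partial_{\bar z}+\lambda^2\partial_z,\qquad a_\lambda=A_{\bar z}+\lambda\Phi+\lambda^2A_z .
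\]
For $\lambda=e^{i\theta}$ we have $L_\lambda+a_\lambda=\lambda(\la\xi,\partial_x\ra+a)$. For $\lambda$ in the open unit disc $\D$, the operator $L_\lambda$ is a multiple of the Cauchy--Riemann operator in the coordinate $z-\lambda^2\bar z$, so Liouville's theorem applies to it. Let $L_\lambda^{-1}$ be the convolution with its fundamental solution $1/(\pi(z-\lambda^2\bar z))$. On $L^2(\R^2;\C^N)$ consider
\[
K_\lambda=\rho L_\lambda^{-1}a_\lambda\rho^{-1},\qquad\rho=\la x\ra^{-\gamma/2}.
\]

We have $\rho\in L^3\cap L^6$ and $|y|^{-1/2}\in L^3+L^6$. The inequality $\|f(x)g(D)\|_k\le C\|f\|_{L^k}\|g\|_{L^k}$, valid for $2\le k<\infty$ \cite[Theorem 4.1]{Si}, shows that $B=\rho|D|^{-1/2}\in\Sg_6$. Now
\[
K_\lambda=B\,\big(|D|L_\lambda^{-1}\big)\,B^*\,\big(\rho^{-2}a_\lambda\big),
\]
and the two factors in parentheses are bounded and holomorphic in $\lambda$. Hence $K_\lambda\in\Sg_3$, and
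\[
d(\lambda)={\det}_3(\one+K_\lambda)
\]
is holomorphic in $\D$. It does not depend on $\gamma$: if $\rho'$ corresponds to a smaller $\gamma$, take $X=\rho'L_\lambda^{-1}a_\lambda\rho^{-1}$ and $Y=\rho/\rho'$.

\begin{lemma}\label{L4.1}
Let $\lambda\in\D$. Then $d(\lambda)=0$ if and only if the equation $(L_\lambda+a_\lambda)u=0$ has a non-zero solution tending to $0$ at infinity. If $d(\lambda)\ne0$, the formula
\begin{equation}\label{4.1}
\rho(\psi_\lambda-\one)=-(\one+K_\lambda)^{-1}\rho L_\lambda^{-1}(a_\lambda)
\end{equation}
defines a matrix solution $\psi_\lambda$ of this equation with
\begin{equation}\label{4.2}
\psi_\lambda-\one\in\Sigma^{1-\gamma},\qquad\det\psi_\lambda=\exp\big(-L_\lambda^{-1}(\tr a_\lambda)\big).
\end{equation}
The lemma also holds for coefficients that are not skew-Hermitian.
\end{lemma}

\begin{proof}
Note that $\int|x-x'|^{-1}\la x'\ra^{-\gamma}dx'\le C\la x\ra^{1-\gamma}$ and $\rho\la x\ra^{1-\gamma}\in L^2$.

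Suppose that $\rho u\in L^2$ and $u=-L_\lambda^{-1}(a_\lambda u+f)$ with $f\in\Sigma^{-\gamma}$. Then $a_\lambda u+f\in L^{3/2}$, so $u\in L^6$ by the Hardy--Littlewood--Sobolev inequality. Thus $a_\lambda u+f\in L^{3/2}\cap L^6$, and $u$ is bounded. The integral equation now gives $|u|\le C\la x\ra^{1-\gamma}$. Interior elliptic estimates on discs of radius $\la x\ra/2$ give $u\in\Sigma^{1-\gamma}$.

Conversely, a solution tending to $0$ satisfies $u=-L_\lambda^{-1}(a_\lambda u)$ by Liouville's theorem, and hence $\rho u\in\ker(\one+K_\lambda)$. Finally, $\det\psi_\lambda\cdot\exp(L_\lambda^{-1}(\tr a_\lambda))$ is annihilated by $L_\lambda$ and tends to $1$.
\end{proof}

As $|\lambda|\to1$, the operator $L_\lambda$ loses ellipticity and the above bound for $\|K_\lambda\|_3$ blows up. Nevertheless, the determinant has a limit.

\begin{proposition}\label{P4.2}
The function $d$ extends continuously to $\overline\D$, and
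\begin{equation}\label{4.3}
|d(e^{i\theta})|^4=\exp\big([(Ia)_\theta]^2-h(S_\theta)\big).
\end{equation}
The map $a\mapsto d\in C(\overline\D)$ is continuous in the norm $|a|_\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1. A determinant that is continuous up to the circle.} Let $\lambda=re^{i\theta}$ with $1/2\le r\le1$. Use the coordinates $x=s\xi+p\eta$ given by \eqref{3.5}, and put $\ve=(1-r^2)/(1+r^2)$. Up to the common factor $e^{i\theta}(1+r^2)/2$, the operators $L_\lambda$ and $a_\lambda$ equal
\[
\partial_s+i\ve\partial_p\qquad\text{and}\qquad b=\sqrt{1-\ve^2}\,\Phi+A_j(\xi^j+i\ve\eta^j).
\]
Regard functions on $\R^2$ as $\Hh$-valued functions of $s$. Let $G_\ve$ be the convolution in $s$ with
\[
G_\ve(s)=e^{-\ve|s||D_p|}\big(1_{s>0}P_--1_{s<0}P_+\big).
\]
For $\ve>0$ this is the convolution on $\R^2$ with $1/(2\pi(\ve s+ip))$. Hence $G_\ve b=L_\lambda^{-1}a_\lambda$ for $r<1$.

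Split the operator of multiplication by $b(s,\cdot)$ into its diagonal and off-diagonal parts,
\[
b_0=P_+bP_++P_-bP_-,\qquad b_1=P_+bP_-+P_-bP_+ .
\]
Let $w=\la s\ra^{-\gamma/2}\in L^2(\R)$. The $L^2(dp)$ norms of $b(s,\cdot)$ and $\partial_pb(s,\cdot)$ are at most $C|a|_\gamma\la s\ra^{1/2-\gamma}$ and $C|a|_\gamma\la s\ra^{-1/2-\gamma}$. So \eqref{3.1} gives
\begin{equation}\label{4.4}
\|b_0(s)\|+\|b_1(s)\|_2\le C|a|_\gamma\,w(s)^2 .
\end{equation}

Put $M_j=wG_\ve b_jw^{-1}$ and $M=M_0+M_1$. By \eqref{4.4}, $M_1\in\Sg_2$. The operator $M_0$ is the direct sum of a forward Volterra operator on $L^2(\R;\Hh_-)$ and a backward one on $L^2(\R;\Hh_+)$. Their kernels are bounded in norm by $Cw(s)w(s')$. Thus $\|M_0^k\|\le C^k/(k-1)!$ uniformly in $(\theta,\ve)$, and we can define
\[
Z=(\one+M_0)^{-1}M_1,\qquad F={\det}_2(\one+Z)\,\exp\big(\tfrac12\tr M_1^2\big).
\]

For fixed $s$, the operator $G_\ve(s)$ is strongly continuous in $\ve\ge0$, and $b(s,\cdot)$ is continuous in $(\theta,\ve)$ with values in $H^1(\R)$. A strongly convergent sequence multiplied on the right by an $\Sg_2$-convergent one converges in $\Sg_2$. By \eqref{4.4} and dominated convergence, $M_0$ and $(\one+M_0)^{-1}$ are strongly continuous in $(\theta,\ve)$, while $M_1$ and $Z$ are continuous in $\Sg_2$. Hence $F$ is continuous up to $\ve=0$. By \eqref{4.4}, $F$ is also Lipschitz in $a$ on $|\cdot|_\gamma$-bounded sets, uniformly in $(\theta,\ve)$.

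\emph{Step 2. $d=F$ for $r<1$.} By continuity we may assume that $a$ has compact support. Let $X=wG_\ve b\rho^{-1}$, and let $\chi\in C_0^\infty$ equal $1$ near the support. Then $\chi X=(\chi w/\rho)K_\lambda\in\Sg_3$. The kernel of $(1-\chi)X$ is bounded by $Cw(s)\la x\ra^{-1}$ and has compact support in the second variable, so it is square integrable. Thus $X\in\Sg_3$. With $Y=\rho/w\le1$ we have $K_\lambda=YX$ and $M=XY$. Therefore $d(\lambda)=\det_3(\one+M)$.

The operator $M_0=P_+MP_++P_-MP_-$ lies in $\Sg_3$ and has no non-zero eigenvalues, so $\det_3(\one+M_0)=1$. Let $M(t)=M_0+tM_1$. For small $t$,
\begin{align*}
\partial_t\log{\det}_3(\one+M(t))&=\tr\Big[\big((\one+M(t))^{-1}-\one+M(t)\big)M_1\Big],\\
\partial_t\log{\det}_2(\one+tZ)&=\tr\Big[\big((\one+M(t))^{-1}-(\one+M_0)^{-1}\big)M_1\Big].
\end{align*}
The difference is $\tr[M_0^2(\one+M_0)^{-1}M_1]+t\tr M_1^2$. The first operator here is of trace class and off-diagonal, so its trace is zero. Hence
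\[
{\det}_3(\one+M(t))={\det}_2(\one+tZ)\exp\big(\tfrac12t^2\tr M_1^2\big).
\]
Both sides are entire in $t$, and $t=1$ gives $d=F$. Together with Step 1, this proves both continuity statements; for $|\lambda|\le1/2$ they follow from the definition of $d$.

\emph{Step 3. The value of $\det_2(\one+Z)$ at $\ve=0$.} Now $b=a(\cdot,\xi)$ is skew-Hermitian. The function $u=G_0f$ is the unique solution of $\partial_su=f$ with
\begin{equation}\label{4.5}
P_-u(-\infty)=0,\qquad P_+u(+\infty)=0 .
\end{equation}
Let $U(s)$ solve $\partial_sU+b_0U=0$, $U(-\infty)=\one$. It is unitary on $\Hh$ and commutes with $P_\pm$. So $UG_0U^{-1}$ inverts $\partial_s+b_0$ under the conditions \eqref{4.5}. It follows that
\[
Z=U\,(wG_0\,c\,w^{-1})\,U^{-1},\qquad c=U^{-1}b_1U .
\]
The operator $V=U^{-1}\Psi$ solves $\partial_sV+cV=0$, $V(-\infty)=\one$. Let $V_+=P_+V(\infty)P_+$, acting on $\Hh_+$. We claim that
\begin{equation}\label{4.6}
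{\det}_2(\one+wG_0\,c\,w^{-1})=\det V_+ .
\end{equation}
This is a formula of Jost--Pais type, compare \cite{GM}; we include a proof.

Since $c$ is off-diagonal, only terms of even order occur in the Picard series for $V_+$. So $V_+-\one$ lies in $\Sg_1$ and depends continuously on $c\in L^1(\R;\Sg_2)$. Replace $c$ by $E_kcE_k$, where the $E_k$ are finite rank projections that commute with $P_\pm$ and increase to $\one$. By \eqref{4.4}, both sides of \eqref{4.6} converge as $k\to\infty$. Thus we may assume that $\Hh$ has finite dimension.

Replace $c$ by $tc$ with small $t$, so that $V$ depends on $t$. The inverse $R_t$ of $\partial_s+tc$ under the conditions \eqref{4.5} has the kernel
\[
V(s)\big(1_{s>s'}-\Pi\big)V(s')^{-1},\qquad\Pi=V_+^{-1}P_+V(\infty).
\]
The logarithmic derivative in $t$ of the left-hand side of \eqref{4.6} is the trace of $w(R_t-G_0)cw^{-1}$. This operator is a product of two Hilbert--Schmidt operators. Its kernel is continuous, since the jumps at $s=s'$ cancel. Integrating over the diagonal and using $\tr(P_+c)=0$, we find that the trace is
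\[
-\int\tr(\Pi V^{-1}cV)\,ds .
\]
This equals $\partial_t\log\det V_+$, because $\partial_tV(\infty)=-V(\infty)\int V^{-1}cV\,ds$. Both sides of \eqref{4.6} are entire in $t$ and equal $1$ at $t=0$. The claim follows.

Now $T_\theta=P_+S_\theta P_+=U(\infty)V_+$. Also $[S_\theta]<\infty$, since $V(\infty)-\one\in\Sg_2$. By \eqref{3.3},
\begin{equation}\label{4.7}
e^{-h(S_\theta)}=\det(T_\theta^*T_\theta)^2=|\det V_+|^4=|{\det}_2(\one+Z)|^4 .
\end{equation}

\emph{Step 4. The value of $\tr M_1^2$ at $\ve=0$.} Put $\beta(s)=P_-b(s)P_+$. Then $P_+b(s)P_-=-\beta(s)^*$, and therefore
\[
\tr M_1^2=2\iint_{s<s'}\tr\big(\beta(s')^*\beta(s)\big)\,ds\,ds' .
\]
The real part of this expression is
\[
\Big\|\int\beta\,ds\Big\|_2^2=\|P_-(Ia)_\theta P_+\|_2^2=\tfrac12[(Ia)_\theta]^2 .
\]
Together with \eqref{4.7}, this gives \eqref{4.3}.
\end{proof}

The same representation gives the boundary values of $\psi_\lambda$.

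\begin{proposition}\label{P4.3}
The functions $\lambda\mapsto\rho L_\lambda^{-1}(a_\lambda)$ and $\lambda\mapsto d(\lambda)\rho(\psi_\lambda-\one)$ extend to $L^2(\R^2)$-valued functions that are holomorphic in $\D$ and continuous in $\overline\D$. If $d(e^{i\theta})\ne0$, the resulting boundary value of $\psi_\lambda$ is
\begin{equation}\label{4.8}
\psi_{e^{i\theta}}(x)=\Psi(x,\xi)\,Y_\theta(\la x,\eta\ra),\qquad Y_\theta=\one-T_\theta^{-1}P_+(S_\theta-\one).
\end{equation}
Here operators act on matrix functions column by column.
\end{proposition}

\begin{proof}
Holomorphy follows from the formula for $L_\lambda^{-1}$ and from \eqref{4.1}. Since $\gamma>3/2$, the columns of $b$ lie in $L^1(\R;\Hh)$. Hence $wG_\ve(b)\in L^2(\R^2)$ depends continuously on $(\theta,\ve)$ up to $\ve=0$. Where $d\ne0$, define $u$ by
\[
wu=-(\one+Z)^{-1}(\one+M_0)^{-1}wG_\ve(b).
\]
Then $\rho u\in L^2$ and $u=-G_\ve(b+bu)$, so $u=\psi_\lambda-\one$ for $r<1$. By Step 1 above, $F\cdot wu$ extends continuously to all $(\theta,\ve)$. Multiplication by $\rho/w$ and the rotation back to the coordinates $x$ preserve continuity in $L^2$.

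Let $\ve=0$. The columns of $b+bu$ lie in $L^1(\R;\Hh)$. So $u$ satisfies \eqref{4.5}, and $(\partial_s+b)(\one+u)=0$. Thus $\one+u=\Psi(\one+y)$, where $y=u(-\infty)$ has columns in $\Hh_+$. The condition at $+\infty$ reads $T_\theta y+P_+(S_\theta-\one)=0$. The operator $T_\theta$ is invertible by \eqref{4.7}.
\end{proof}

\section{The nonlinear Reshetnyak formula}

Let $d(0)\neq0$. Since $d$ is bounded and holomorphic, it is the product of an outer function, a Blaschke product with zeros $\lambda_j$, and a singular inner function $\exp\big(-\int\frac{\zeta+\lambda}{\zeta-\lambda}\,d\sigma(\zeta)\big)$. Here $\sigma\ge0$ is a singular measure on $\partial\D$; see \cite[Chapter 2]{Du}.

\begin{definition}
The soliton term of an admissible pair on $\R^2$ with $d(0)\ne0$ is
\[
\sol(a)=\sum_j\log\frac1{|\lambda_j|}+\sigma(\partial\D).
\]
A pair is soliton-free if $d$ is outer, that is, if $d(0)\ne0$ and $\sol(a)=0$.
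\end{definition}

By Lemma \ref{L4.1}, the $\lambda_j$ are the points at which $L_\lambda+a_\lambda$ has a bound state. If all $T_\theta$ are invertible, then $d$ has no zeros on $\partial\D$. In that case the $\lambda_j$ are finite in number and $\sigma=0$.

The next theorem is our main result.

\begin{theorem}\label{T5.2}
For every admissible field $\Phi$ on $\R^2$,
\begin{equation}\label{5.1}
\|\Phi\|^2_{L^2}=\Nc(S\Phi)+4\pi\,\sol(\Phi).
\end{equation}
More generally, for every admissible pair on $\R^2$ with $d(0)\ne0$,
\begin{equation}\label{5.2}
\|\Phi\|^2_{L^2}+\|{}^s\!A\|^2_{L^2}-4\pi\log|d(0)|=\Nc(Sa)+4\pi\,\sol(a).
\end{equation}
If $A_{\bar z}$ is upper triangular, then $d(0)=1$. Every admissible pair with $d(0)\neq0$ is gauge equivalent to an admissible pair with upper triangular $A_{\bar z}$.
\end{theorem}

By \eqref{3.6} and \eqref{4.7}, formula \eqref{5.1} is the same as \eqref{1.1}. In the triangular gauge, the left-hand side of \eqref{5.2} is exactly the quadratic form of the linear formula \eqref{2.2}. Both terms on the right of \eqref{5.1} are non-negative. Hence, for every admissible field, $T_\theta$ is invertible for almost every $\theta$, and
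\[
\sum_j\log\frac1{|\lambda_j|}\le\frac1{4\pi}\|\Phi\|^2_{L^2}.
\]

In the linear theory, the solenoidal field is the field of least norm with a given ray transform. Soliton-free fields play the same role here.

\begin{theorem}\label{T5.3}
Let $n=2$.

{\rm(1)} Two soliton-free pairs with the same transform are gauge equivalent.

{\rm(2)} If $\Phi_1\ne\Phi_2$ are admissible fields, $S\Phi_1=S\Phi_2$, and $\Phi_1$ is soliton-free, then $\|\Phi_1\|_{L^2}<\|\Phi_2\|_{L^2}$.

{\rm(3)} Every admissible pair with $\ell(a)<\pi/2$ is soliton-free.
\end{theorem}

In higher dimensions the absence of solitons can be deduced from the data.

\begin{theorem}\label{T5.4}
Let $\Phi$ be an admissible field on $\R^n$, $n\ge2$, and let $S=S\Phi$. Then $\Nc(S)\le\|\Phi\|^2_{L^2}$. The equality
\begin{equation}\label{5.3}
\|\Phi\|_{L^2}^2=\Nc(S)
\end{equation}
holds if $\ell(\Phi)<\pi/2$. For $n\ge3$ it holds, whatever the size of $\Phi$, as soon as $h(S_\omega)<\infty$ for every beam $\omega$. In particular, if $n\ge3$ and $S+S^*\ge2\delta\one$ with $0<\delta<1$, then
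\begin{equation}\label{5.4}
\|S\|_H^2\le\|\Phi\|^2_{L^2}\le\frac{-2\log\delta}{1-\delta^2}\,\|S\|_H^2 .
\end{equation}
\end{theorem}

We now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{T5.2}]
Evaluating the factorization of $d$ at the origin, we get
\[
\frac1{2\pi}\int_0^{2\pi}\log|d(e^{i\theta})|\,d\theta=\log|d(0)|+\sol(a).
\]
By \eqref{4.3} and \eqref{3.6}, the left-hand side equals $\frac1{4\pi}\big(\|Ia\|_H^2-\Nc(Sa)\big)$. Formula \eqref{2.2} holds for admissible pairs, since both of its sides are continuous in $|a|_\gamma$. This proves \eqref{5.2}. If $A=0$, then $K_0=0$ and $d(0)=1$, which gives \eqref{5.1}.

Let $A_{\bar z}$ be upper triangular, and suppose that $\one+tK_0$ is not invertible for some $t\in\C$. By Lemma \ref{L4.1}, the equation $(\partial_{\bar z}+tA_{\bar z})u=0$ has a non-zero solution tending to $0$. Its last non-zero component $v$ solves a scalar equation $(\partial_{\bar z}+f)v=0$ with $f\in\Sigma^{-\gamma}$. Then $v\exp(L_0^{-1}f)$ is entire and tends to $0$, a contradiction. So $K_0$ has no non-zero eigenvalues, and $d(0)=1$.

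Finally, let $d(0)\ne0$. By \eqref{4.2}, $\psi_0$ takes values in a compact subset of $GL(N,\C)$. The Gram--Schmidt process gives $\psi_0=gR$, where $g$ is unitary, $R$ is upper triangular, and $g-\one\in\Sigma^{1-\gamma}$. The gauge transformation \eqref{2.3} with this $g$ yields an admissible pair. Its $\bar z$-component is $-(\partial_{\bar z}R)R^{-1}$, which is upper triangular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.3}]
(1) We use the Smirnov class $N^+$ of the disc \cite[Section 2.5]{Du}. It is an algebra containing the Hardy space $H^2$ and the reciprocals of outer functions. A function in $N^+$ with bounded boundary values belongs to $H^\infty$.

If an $L^2(\R^2)$-valued function $\sum f_k\lambda^k$ is holomorphic in $\D$ and continuous in $\overline\D$, then $\sum\|f_k\|^2_{L^2}<\infty$. So $\sum f_k(x)\lambda^k\in H^2$ for almost every $x$, and the two kinds of boundary values agree for almost every $(x,\theta)$. We apply this to the functions of Proposition \ref{P4.3}. If $d$ is outer, the entries of $\lambda\mapsto\psi_\lambda(x)$ lie in $N^+$ for almost every $x$. By \eqref{4.2}, $\det\psi_\lambda(x)$ is the exponential of an $H^2$ function, hence outer. So the entries of $\psi_\lambda(x)^{-1}$ lie in $N^+$ too.

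Let $a_1,a_2$ be soliton-free with $Sa_1=Sa_2$, and let $\psi^{(1)},\psi^{(2)}$ be the corresponding solutions. The matrix $g=\psi^{(1)}(\psi^{(2)})^{-1}$ and its inverse have entries in $N^+$. The factor $Y_\theta$ in \eqref{4.8} depends only on the data. Hence the boundary value of $g$ is the unitary matrix $\Psi_1\Psi_2^{-1}$. Thus this matrix and its adjoint both belong to $H^\infty$ as functions of $e^{i\theta}$, and so it does not depend on $\theta$.

By continuity, $\Psi_1(x,\xi)=g(x)\Psi_2(x,\xi)$ for all $(x,\xi)$. Therefore $\la\xi,\partial_x\ra g=ga_2-a_1g$ for all $\xi$. This shows that $g$ is smooth and satisfies \eqref{2.3}. Taking $\xi=-x/|x|$, we see that $g(x)\to\one$ at infinity.

(2) By \eqref{5.1}, $\|\Phi_2\|_{L^2}^2-\|\Phi_1\|_{L^2}^2=4\pi\sol(\Phi_2)$. If this is zero, then (1) applies. The part of \eqref{2.3} that is odd in $\xi$ shows that $g$ is constant. Then $g=\one$ and $\Phi_1=\Phi_2$.

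(3) For a unit vector $e$, the curve $s\mapsto\Psi(x+s\xi,\xi)e$ on the unit sphere has length at most $\ell(a)$. Hence $S+S^*\ge2\cos\ell(a)\,\one$. The same bound holds for the pairs $ta$ with $0\le t\le1$. By Lemma \ref{L3.1} and \eqref{4.3}, their determinants have no zeros on $\partial\D$. These determinants depend continuously on $t$ in $C(\overline\D)$ and equal $1$ for $t=0$. By the argument principle, $d$ has no zeros in $\overline\D$. So $1/d$ is bounded, and $d$ is outer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.4}]
A beam $\omega=(\xi,\eta,x)$ fills the plane $E_\omega=x+\R\xi+\R\eta$, and the restriction of $\Phi$ to this plane is admissible. The measure $\mu$ is invariant under rotations of $(\xi,\eta)$ in their own plane. So the integration of \eqref{5.1} gives
\[
\|\Phi\|^2_{L^2(\R^n)}=\Nc(S)+4\pi\int\sol(\Phi|_{E_\omega})\,d\mu(\omega).
\]
This proves the inequality. If $\ell(\Phi)<\pi/2$, the last term vanishes by Theorem \ref{T5.3}.

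Let $n\ge3$ and $h(S_\omega)<\infty$ for all $\omega$. By \eqref{4.3}, the determinant of no plane has a zero on $\partial\D$. Translate a given plane to infinity in a normal direction. The restriction of $\Phi$ varies continuously and tends to $0$ in the norm $|\cdot|_\gamma$, since $\Phi\in\Sigma^{-\gamma'}$ with $\gamma'>\gamma$. So the determinant varies continuously in $C(\overline\D)$ and tends to $1$. By the argument principle it has no zeros in $\overline\D$, and \eqref{5.3} follows. Estimate \eqref{5.4} follows from \eqref{5.3} and Lemma \ref{L3.1}.
\end{proof}

We close the section with an example. It shows that the soliton term in \eqref{5.1} cannot be omitted, even for $\Phi\in C_0^\infty$ and $N=2$. Fix $r\in(0,1)$, and let $\ve=(1-r^2)/(1+r^2)$ and $X=\partial_1+i\ve\partial_2$. Since $\C^2\setminus\{0\}$ is simply connected, there is a smooth map $u_0:\R^2\to\C^2\setminus\{0\}$ equal to $((z-r^2\bar z)^{-1},0)$ for $|x|\ge2$ and to $(1,0)$ for $|x|\le1$. In the unit disc replace it by $(\cos\alpha,e^{i\tau x_2}\sin\alpha)$, where $\alpha\ne0$ is real, smooth and compactly supported in that disc.

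The function $k=\re(u_0^*Xu_0)/|u_0|^2$ has compact support and equals $-\ve\tau\sin^2\alpha$ in the unit disc. Choose $\tau$ so that $\int k\,dx=0$. Then $k=-\partial_1f_1+\ve\partial_2f_2$ with real $f_j\in C_0^\infty$. Put $u=e^{f_1+if_2}u_0$ and $v=-Xu/\sqrt{1-\ve^2}$. Then $v$ has compact support and $\re(u^*v)=0$. The field
\[
\Phi=\frac{vu^*-uv^*}{|u|^2}-\frac{(u^*v)\,uu^*}{|u|^4}
\]
is skew-Hermitian, and $\Phi u=v$. Thus $(L_r+r\Phi)u=0$, so $d(r)=0$ and $\sol(\Phi)>0$.

\section{Non-smooth fields and tensor fields of arbitrary rank}

\subsection{Square integrable fields}
The nonlinear transform gains half a derivative under the sole bound that appears in the Reshetnyak formula.

\begin{theorem}\label{T6.1}
Let $n\ge2$, and let $\Phi\in L^2(\R^n)$ be skew-Hermitian and integrable over almost every line. Then
\begin{equation}\label{6.1}
\|S\Phi\|_H^2\le\Nc(S\Phi)\le\|\Phi\|^2_{L^2}.
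\end{equation}
The constant $1$ in the estimate $\|S\Phi\|_H\le\|\Phi\|_{L^2}$ is the best possible.
\end{theorem}

\begin{proof}
On each line, $\|S\Phi_1-S\Phi_2\|\le\int\|\Phi_1-\Phi_2\|\,ds$ for skew-Hermitian fields. First let $\Phi$ have compact support. Its mollifications $\Phi_k$ converge to it in $L^1$ and in $L^2$. So $S\Phi_k\to S\Phi$ almost everywhere along a subsequence. Theorem \ref{T5.4}, Lemma \ref{L3.1} and Fatou's lemma give \eqref{6.1}. In general, we repeat this argument with the restrictions of $\Phi$ to large balls.

As $t\to0$, $(\one-S(t\Phi))/t\to I\Phi$ almost everywhere. By Fatou's lemma, $\liminf\|S(t\Phi)\|_H/|t|\ge\|I\Phi\|_H=\|\Phi\|_{L^2}$ for $\Phi\in C_0^\infty$. Hence the constant is sharp.
\end{proof}

\subsection{Tensor fields of rank $m$}
Now let $f(x,\xi)=\sum_{|\alpha|\le m}f_\alpha(x)\xi^\alpha$ be a sum of symmetric tensor fields of ranks at most $m$. The coefficients are arbitrary measurable complex matrices. Put $\|f\|_{L^2}=\sum\|f_\alpha\|_{L^2}$ and $\ell_f=\sum\ell(f_\alpha)$. Both are finite if, for instance, the coefficients are bounded and compactly supported.

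\begin{theorem}\label{T6.2}
There is a constant $C=C(m,n)$ such that
\begin{align}
\|Sf\|_H&\le Ce^{2\ell_f}\|f\|_{L^2},\label{6.2}\\
\|S(f+g)-Sf\|_H&\le Ce^{2\ell_f+4\ell_g}\big(\|g\|_{L^2}+\ell_g\|f\|_{L^2}\big)\label{6.3}
\end{align}
for all such $f$ and $g$ for which $\|f\|_{L^2}$, $\|g\|_{L^2}$, $\ell_f$ and $\ell_g$ are finite.
\end{theorem}

\begin{proof}
First let $m=0$. Write $f=\Phi+i\Phi'$ with $\Phi,\Phi'$ skew-Hermitian. Then $\|\Phi\|^2_{L^2}+\|\Phi'\|^2_{L^2}=\|f\|^2_{L^2}$ and $\ell(\Phi')\le\ell_f$. By \eqref{3.4}, $\|\varphi\|_H$ is the norm in $L^2(d\mu\,dp\,dp')$ of
\[
\Delta\varphi=\frac{\varphi_\omega(p)-\varphi_\omega(p')}{2\sqrt\pi\,(p-p')} .
\]
Let $\chi$ be a bounded function of unit norm in this space, with compact support disjoint from $\{p=p'\}$. The scalar product
\[
k(t)=\big(\Delta S(\Phi+t\Phi'),\chi\big)
\]
is an entire function of $t$. The Hermitian part of $\Phi+t\Phi'$ is $i(\im t)\Phi'$. So Gronwall's inequality gives $|k(t)|\le C_\chi e^{\ell_f|\im t|}$. For real $t$, Theorem \ref{T6.1} gives $|k(t)|\le|t+i|\,\|f\|_{L^2}$.

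Thus $k(t)e^{i\ell_ft}/(t+i)$ is bounded in the upper half-plane, and its modulus is at most $\|f\|_{L^2}$ on the real axis. By the Phragm\'en--Lindel\"of principle, the same bound holds at $t=i$. Taking the supremum over $\chi$, we obtain
\begin{equation}\label{6.4}
\|Sf\|_H\le2e^{\ell_f}\|f\|_{L^2}\qquad(m=0).
\end{equation}

For general $m$, let $J$ be the number of multi-indices $\alpha$. On almost every line, $S(\sum t_\alpha f_\alpha)$ is an entire function of $t\in\C^J$, and $Sf$ is its value at $t_\alpha=\xi^\alpha$. By Cauchy's formula,
\[
Sf=\frac1{(2\pi i)^J}\int_{|t_\alpha|=2}S\Big(\sum t_\alpha f_\alpha\Big)\prod_\alpha\frac{dt_\alpha}{t_\alpha-\xi^\alpha}.
\]
Multiplication by a function of $\xi$ of modulus at most $1$ does not increase $\|\cdot\|_H$. So \eqref{6.4} and Minkowski's inequality give \eqref{6.2} with $C=2^{J+2}$.

In \eqref{6.3} we may assume that $\ell_g>0$. Put $R=2+1/\ell_g$ and write
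\[
S(f+g)-Sf=\frac1{2\pi i}\int_{|t|=R}\frac{S(f+tg)}{t(t-1)}\,dt .
\]
It remains to apply \eqref{6.2}, using $R\ell_g=2\ell_g+1$, $1/(R-1)\le\ell_g$ and $R/(R-1)\le2$.
\end{proof}

The attenuated ray transform with attenuation $a$ and source $f$ is, up to sign, the upper right block of $S\left(\begin{smallmatrix}a&f\\0&0\end{smallmatrix}\right)$. So it has finite $H$ norm whenever $a$ and $f$ are bounded, measurable, compactly supported tensor fields. Also, by \eqref{6.3} and uniform approximation, the two-sided estimate \eqref{5.4} holds for continuous compactly supported fields.

Two questions are not settled here. For general $L^2$ fields we have proved only the inequality \eqref{6.1}, and we do not know whether the identity \eqref{5.1} extends to them. We also do not know whether the lower bound for $\|S\Phi\|_H$ in \eqref{5.4} has a counterpart for the difference of two fields with constants that depend only on the data.

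\begin{thebibliography}{99}

\bibitem{ABOT} M. Alexis, L. Becker, D. Oliveira e Silva and C. Thiele, \emph{An $SU(2n)$-valued nonlinear Fourier transform}, arXiv:2601.03987.

\bibitem{AMT} M. Alexis, G. Mnatsakanyan and C. Thiele, \emph{Quantum signal processing and nonlinear Fourier analysis}, Rev. Mat. Complut. 37 (2024).

\bibitem{B} J. Bohr, \emph{Stability of the non-abelian X-ray transform in dimension $\ge3$}, J. Geom. Anal. 31 (2021).

\bibitem{DTU} B. Dai, C.-L. Terng and K. Uhlenbeck, \emph{On the space-time monopole equation}, arXiv:math/0602607.

\bibitem{DK} P. Deift and R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999).

\bibitem{De} S. A. Denisov, \emph{The generic behavior of solutions to some evolution equations: asymptotics and Sobolev norms}, arXiv:0908.2419.

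\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{E} G. Eskin, \emph{On non-abelian Radon transform}, Russ. J. Math. Phys. 11 (2004).

\bibitem{GM} F. Gesztesy and K. A. Makarov, \emph{(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited}, Integral Equations Operator Theory 47 (2003).

\bibitem{KS} V. P. Krishnan and V. A. Sharafutdinov, \emph{Ray transform on Sobolev spaces of symmetric tensor fields, I: Higher order Reshetnyak formulas}, Inverse Probl. Imaging 16 (2022).

\bibitem{MZ} S. V. Manakov and V. E. Zakharov, \emph{Three-dimensional model of relativistic-invariant field theory, integrable by the inverse scattering transform}, Lett. Math. Phys. 5 (1981).

\bibitem{MNP} F. Monard, R. Nickl and G. P. Paternain, \emph{Consistent inversion of noisy non-Abelian X-ray transforms}, Comm. Pure Appl. Math. 74 (2021).

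\bibitem{N} R. G. Novikov, \emph{On determination of a gauge field on $\R^d$ from its non-abelian Radon transform along oriented straight lines}, J. Inst. Math. Jussieu 1 (2002).

\bibitem{PS} G. P. Paternain and M. Salo, \emph{The non-Abelian X-ray transform on surfaces}, arXiv:2006.02257.

\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{The attenuated ray transform for connections and Higgs fields}, Geom. Funct. Anal. 22 (2012).

\bibitem{Sh1} V. A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\bibitem{Sh3} V. A. Sharafutdinov, \emph{The Reshetnyak formula and Natterer stability estimates in tensor tomography}, Inverse Problems 33 (2017).

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{W} R. S. Ward, \emph{Soliton solutions in an integrable chiral model in $2+1$ dimensions}, J. Math. Phys. 29 (1988).

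\bibitem{Wi} H. Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. 21 (1976).

\bibitem{ZF} V. E. Zakharov and L. D. Faddeev, \emph{Korteweg--de Vries equation: a completely integrable Hamiltonian system}, Funct. Anal. Appl. 5 (1971).

\end{thebibliography}

\end{document}
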